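\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{The round complexity of distributed source coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed source coding, $k$ clients hold $n$-bit strings drawn from a joint distribution $D$. A server that knows $D$ must learn all the strings, and the expected number of bits sent by the clients should be comparable to the entropy $H(D)$. Adler (SODA 2005) showed that $O(H(D)+k)$ bits suffice with $O(\log k)$ expected rounds. Adler, Demaine, Harvey and P\u{a}tra\c{s}cu (SODA 2006) showed that $\Omega(\log k/\log\log k)$ rounds are needed, provided that the clients do not know $D$ and the server's messages are not too long.

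We close this gap and determine the leading constant. Let $M=\min\{n,k\}$. If the clients send $\rho H(D)+O(k)$ bits for a constant $\rho>1$, the optimal expected number of rounds is asymptotically $\log_\beta M$, where $(\beta-1)/\ln\beta=\rho$. If only $r\le\log M$ rounds are allowed, the optimal cost of a bounded-error protocol is $\Theta\big(M^{1/r}(\frac1r+\frac{r}{\log M})\big)$ times $H(D)+k$. Both lower bounds hold even if every client knows $D$ and sees every message, and the server's communication is free. In the matching protocols only the server knows $D$, and it sends $O(kn)$ bits.

We also close the corresponding gap for a single client. There the optimal probability of using more than $r$ rounds is $2^{-\Theta(r)}$, whereas the previous lower bound was $2^{-O(r\log r)}$.
\end{abstract}

\section{Introduction}

Collecting correlated data from separate sources is a basic problem in information theory and distributed computing. There are $k$ clients, and client $i$ holds a string $X_i\in\{0,1\}^n$. The tuple $X=(X_1,\dots,X_k)$ is drawn from a distribution $D$ known to a server, which wants to learn $X$. In the standard example, a sensor network, transmission is expensive for the clients and cheap for the server. One therefore asks that the clients together send not much more than $H(D)$ bits.

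When many independent samples of $D$ are encoded together, the theorem of Slepian and Wolf~\cite{SW} achieves the entropy without interaction. For a single sample, interaction matters. Adler and Maggs~\cite{AM} introduced the case $k=1$ under the name of \emph{asymmetric communication}. They gave a protocol in which, in expectation, the client sends $O(H(D)+1)$ bits, the server sends $O(n)$ bits, and there are $O(1)$ rounds. Other tradeoffs for one client appear in~\cite{WAF,BKLM,Gagie}, and the closely related one-shot Slepian--Wolf problem is studied in~\cite{BR,Koz}.

Adler~\cite{Adler} considered an arbitrary number of clients. In his protocol, again in expectation, the clients send $O(H(D)+k)$ bits, the server sends $O(kn+H(D)\log n)$ bits, and there are $O(\log k)$ rounds. Since each round adds latency, it is important to know how many are needed. The best lower bounds that we are aware of are the following, stated informally.

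\begin{theorem}[Adler, Demaine, Harvey and P\u{a}tra\c{s}cu~\cite{ADHP}]\label{thm:adhp}
Consider a protocol in which the clients do not know $D$ and send $O(H(D)+k)$ bits in expectation, and the server sends at most $2^{n^{1-\epsilon}}$ bits.
\begin{enumerate}
\item If $n$ is large enough in terms of $k$, some $D$ forces $\Omega(\log k/\log\log k)$ rounds with constant probability.
\item If $k=1$ and $r=o(\log n/\log\log n)$, some $D$ forces $r$ rounds with probability $2^{-O(r\log r)}$.
\end{enumerate}
\end{theorem}

Each part leaves a gap. With many clients it is between $\log k/\log\log k$ and $\log k$ expected rounds. With one client, the known protocols use $O(\log n)$ rounds in the worst case, against a lower bound of $\Omega(\log n/\log\log n)$. The theorem also says nothing about clients who know $D$. A single client who knows $D$ needs only one round, using a Huffman code, and one might hope that this knowledge also helps many clients.

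\paragraph{Our results.}
We close both gaps, and show that for many clients knowledge of $D$ does not reduce the optimal number of rounds, to leading order. Throughout the paper,
\[
M=\min\{n,k\}\qquad\text{and}\qquad \varphi(\beta)=\frac{\beta-1}{\ln\beta}.
\]
The function $\varphi$ is an increasing bijection from $(1,\infty)$ to itself.

\begin{theorem}\label{thm:main}
Fix $\rho>1$ and let $\beta=\varphi^{-1}(\rho)$. Consider protocols in which the clients send $\rho H(D)+O(k)$ bits in expectation.
\begin{enumerate}
\item For every constant $\beta'\in(1,\beta)$ there is such a protocol with no error and at most $\log_{\beta'}M+O(1)$ expected rounds.
\item For some $D$, every such protocol with error $o(1)$ uses at least $(1-o(1))\log_\beta M$ expected rounds. Even with error $1/3$, it uses $\Omega(\log M)$ rounds with probability at least $1/2$.
\end{enumerate}
\end{theorem}

In particular, Adler's $O(\log k)$ rounds are optimal whenever $n\ge k^{\Omega(1)}$. Sending twice the entropy takes about $0.55\log_2M$ rounds, and sending $1+\epsilon$ times the entropy takes about $(\ln M)/(2\epsilon)$ rounds for a small constant $\epsilon$. The second result gives the cost of using fewer rounds.

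\begin{theorem}\label{thm:tradeoff}
Let $1\le r\le\log M$. For protocols with at most $r$ rounds and error at most $1/3$, the optimal ratio of the clients' expected communication to $H(D)+k$, in the worst case over $D$, is $\Theta(\Phi_r(M))$, where
\[
\Phi_r(M)=M^{1/r}\left(\frac1r+\frac{r}{\log M}\right).
\]
The implied constants are absolute. If $k\ge n$, the same holds for protocols with no error.
\end{theorem}

In both theorems the upper and lower bounds are proved in different models.
\begin{itemize}
\item In the upper bounds only the server knows $D$, the channels are private, and the server sends $O(kn)$ bits in expectation. This removes the term $H(D)\log n$ from Adler's bound.
\item In the lower bounds everybody knows $D$, every message is public, and the server's communication is unlimited.
\end{itemize}
The third result is for one client who does not know $D$.

\begin{theorem}\label{thm:single}
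Let $k=1$, fix $\rho>1$ and $0<\epsilon<1$, and let $\beta=\varphi^{-1}(\rho)$. Consider error-free protocols in which, in expectation, the client sends $\rho H(D)+O(1)$ bits and the server sends at most $2^{n^{1-\epsilon}}$ bits, for large $n$. For every $\beta'\in(1,\beta)$, some such protocol exceeds $r$ rounds with probability $O((\beta')^{-r})$. For every $\beta'>\beta$, every such protocol can be forced to exceed $r$ rounds with probability at least $(\beta')^{-r}$, for each $r$ between a constant and $(\epsilon-o(1))\log_{\beta'}n$.
\end{theorem}

Thus the worst-case number of rounds for one client is $\Theta(\log n)$. All our results concern communication only, and we place no limit on the server's computation.

\paragraph{Technique.}
The protocols send longer and longer prefixes of a hash value, as is usual for such problems~\cite{AM,BR,Koz,TW}. The difficulty with many clients is that whether one string can be decoded depends on all the others. Let $u(t)$ be the expected number of strings that the server would guess wrongly from $t$ hash bits of every client. We show that $\sum_tu(t)$ is essentially at most $H(D)$, for every $D$. This is an analogue of the area theorem of coding theory~\cite{AKtB}, and we prove it using only universal hashing. What remains is to choose the prefix lengths. This is a form of online bidding, for which a geometric sequence with a random offset is the standard strategy~\cite{CKNY}.

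The main contribution is the lower bound. As in~\cite{ADHP}, the hard distribution has levels whose probabilities decrease as their costs increase. Here, however, the clients of one level jointly hold a random codeword, and no client can tell its own level. Until the clients of a level have together sent about as many bits as their codeword contains, their strings behave like uniform strings. The protocol must therefore draw bits from all the unopened levels at the same rate per client. To open several levels in one round, it has to overpay on the more populous ones by geometrically growing factors.

Hiding the important players among indistinguishable ones is familiar from multi-party round elimination~\cite{ANRW,BO}. Letting each round consume a part of the instance that depends on the communication in that round is a technique of Liu, Pan and Yin~\cite{LPY}, who apply it to message lengths fixed in advance. In our setting the lengths depend on the inputs and only their expected sum is bounded. We therefore account for them separately in each execution. This loses nothing per round, which is what gives the leading constant. For one client we use the same accounting, together with message switching~\cite{CR,ADHP} and the averaging step of round elimination~\cite{MNSW,SV}, applied to all rounds at once.

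\section{Preliminaries}

\paragraph{The asymmetric model.}
Let $\Sigma=\{0,1\}^n$, let $D$ be a distribution on $\Sigma^k$, and let $X\sim D$. Client $i$ knows $X_i$ and the server knows $D$. In a \emph{round}, the server sends a private string to each client, and then each client replies with a string. Strings may be empty and need not be self-delimiting. After any round the server may halt and output an element of $\Sigma^k$. The \emph{error} is the probability that the output differs from $X$. We write $R$ for the number of rounds and $C$ for the total length of the clients' messages. Probabilities and expectations are over $X$ and the coins. Our lower bounds allow public coins, while in our protocols only the server tosses coins.

\paragraph{The blackboard model.}
Here the whole protocol may depend on $D$. In each round all clients simultaneously write strings on a board. Each string is a function of the writer's input, the public coins, and the strings written by each client in each earlier round. Halting and the output are determined by the board and the coins. For fixed $D$, an asymmetric protocol is a blackboard protocol with the same $C$, $R$ and output, since everyone can compute the server's messages. In both models we extend protocols arbitrarily to inputs outside the support of $D$.

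\paragraph{Counting and concentration.}
The number of sequences of $a$ binary strings of total length at most $b$ is at most
\begin{equation}\label{eq:count}
\binom{a+b}{a}2^b.
\end{equation}
We use the following Chernoff bounds. If $B$ is a sum of independent variables with values in $[0,w]$, $\mu=\E B$, $\mu'\ge\mu$ and $0<\delta<1$, then
\[
\Pr[B\ge(1+\delta)\mu']\le\e^{-\delta^2\mu'/(3w)},\qquad
\Pr[B\le(1-\delta)\mu]\le\e^{-\delta^2\mu/(2w)}.
\]

\paragraph{Notation.}
Logarithms are to base $2$ unless indicated, and $[m]=\{1,\dots,m\}$. For a string $g$, we write $g[t]$ for its $t$-th bit and $g^{\le t}$ for its first $t$ bits (all of $g$ if it is shorter), and $g^{<t}=g^{\le t-1}$.

\section{Distributed source coding in few rounds}

We give two protocols in the asymmetric model, one for Theorems~\ref{thm:main} and~\ref{thm:single} and one for Theorem~\ref{thm:tradeoff}. They differ only in the number of bits requested in each round.

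\paragraph{Common setup for the protocols.}
Identify $\Sigma$ with the field of order $2^n$, so that addition is bitwise. Let $A_1,\dots,A_k$ be independent uniform nonzero elements, and let $G_i=A_iX_i$. The pair $(A_i,G_i)$ determines $X_i$. For $x\ne x'$ and $0\le t\le n$,
\begin{equation}\label{eq:universal}
\Pr\big[(A_ix)^{\le t}=(A_ix')^{\le t}\big]=\frac{2^{n-t}-1}{2^n-1}\le2^{-t}.
\end{equation}

\begin{definition}
Let $\widehat X_i(t)$ be a most likely value of $X_i$ given $A_1,\dots,A_k$ and $G_1^{\le t},\dots,G_k^{\le t}$. For real $y>0$, let
\[
u(y)=\sum_{i=1}^k\Pr\big[\widehat X_i(\lceil y\rceil)\ne X_i\big].
\]
\end{definition}

A most likely value minimizes the probability of error among all guesses based on the same data. Hence $u$ is non-increasing. Also $u(y)=0$ for $y\ge n$.

\begin{lemma}[area lemma]\label{lem:area}
For every $\epsilon>0$ there is a constant $c_\epsilon\ge1$ such that, for all $n$, $k$ and $D$,
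\[
\int_0^\infty u(y)\,dy\le U,\qquad\text{where } U=(1+\epsilon)H(D)+c_\epsilon k.
\]
In particular $u(y)\le U/y$.
\end{lemma}
\begin{proof}
Let $Z_{i,t}=(A_j,G_j^{\le t})_{j\ne i}$ and
\[
H_i=\sum_{t=1}^nH\big(G_i[t]\bigm|G_i^{<t},A_i,Z_{i,t}\big).
\]
We have $H(D)=H(G_1,\dots,G_k\mid A_1,\dots,A_k)$. Expand this by the chain rule, taking the first bits of all clients, then the second bits, and so on. The term for $G_i[t]$ is conditioned on part of $(G_i^{<t},A_i,Z_{i,t})$, so
\begin{equation}\label{eq:shares}
\sum_{i=1}^kH_i\le H(D).
\end{equation}

Fix $i$, write $Z_t=Z_{i,t}$, and let $\pi_t(x)=\Pr[X_i=x\mid Z_t]$. Note that $Z_t$ determines $Z_0,\dots,Z_{t-1}$, and that $A_i$ is independent of $(X_i,Z_n)$. Define
\[
T=\max\{t\in\{0,\dots,n\}:\pi_t(X_i)\le2^{-t}\},
\]
which exists because $t=0$ qualifies. We compare $\E T$ first with the decoding errors and then with $H_i$.

For $t\in[n]$, let the \emph{rank} of $x\in\Sigma$ be the least $v\le t$ with $\pi_v(x)>2^{-v}$, or $\infty$ if there is none. Consider the decoder that outputs a string of least rank among those $x$ with $(A_ix)^{\le t}=G_i^{\le t}$. It uses only data available to $\widehat X_i(t)$. Condition on $(X_i,Z_n)$. If $T<t$, then $X_i$ has rank at most $T+1$, and fewer than $2^{T+2}$ strings have rank at most $T+1$. By~\eqref{eq:universal} the decoder then errs with probability at most $2^{T+2-t}$. Therefore
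\begin{equation}\label{eq:errors}
\sum_{t\ge1}\Pr\big[\widehat X_i(t)\ne X_i\big]\le\E\sum_{t\ge1}\min\{1,2^{T+2-t}\}=\E T+3.
\end{equation}

Next, for $0\le v\le n$ and $b\in\{0,1\}^v$, let
\[
q_v(b)=\prod_{t=1}^v\Pr\big[G_i[t]=b[t]\bigm|G_i^{<t}=b^{<t},A_i,Z_t\big],
\]
where a factor is taken to be $1/2$ if its condition has probability zero. This is a probability distribution on $\{0,1\}^v$ determined by $(A_i,Z_v)$. Every factor is at most $1$, so
\begin{equation}\label{eq:Hi}
H_i=\E[-\log q_n(G_i)]\ge\E\big[-\log q_T(G_i^{\le T})\big].
\end{equation}
We bound $q_T$ by the collision argument of the leftover hash lemma~\cite{ILL}. Let $\nu_v(b)$ be the sum of $\pi_v(x)$ over all $x$ with $\pi_v(x)\le2^{-v}$ and $(A_ix)^{\le v}=b$. In $\sum_b\nu_v(b)^2$, the pairs $x=x'$ contribute at most $2^{-v}$. By~\eqref{eq:universal}, the pairs $x\ne x'$ contribute at most $2^{-v}$ in expectation. Given $(A_i,Z_v)$, the law of $X_i$ is $\pi_v$, and $T=v$ implies $\pi_v(X_i)\le2^{-v}$. By the Cauchy--Schwarz inequality,
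\[
\E\Big[\mathbf 1_{T=v}\sqrt{2^vq_v(G_i^{\le v})}\Big]
\le\E\sum_b\nu_v(b)\sqrt{2^vq_v(b)}
\le\E\sqrt{2^v\sum_b\nu_v(b)^2}\le\sqrt2.
\]
Since $\sum_{v\ge0}\frac1{(v+1)(v+2)}=1$, it follows that
\[
\E\,\frac{\sqrt{2^Tq_T(G_i^{\le T})}}{(T+1)(T+2)}\le\sqrt2.
\]
By Jensen's inequality the logarithm of this variable has mean at most $1/2$. With~\eqref{eq:Hi} and Jensen's inequality again, we get
\[
\E T\le H_i+1+4\log(\E T+2).
\]
The function $4\log(z+2)-\frac{\epsilon}{1+\epsilon}z$ is bounded above on $z\ge0$. Hence $\E T+3\le(1+\epsilon)H_i+c_\epsilon$ for a suitable $c_\epsilon$. Summing over $i$ and using~\eqref{eq:shares} and~\eqref{eq:errors} proves the bound on the integral. The last assertion holds because $u$ is non-increasing.
\end{proof}

A \emph{schedule} is a sequence of reals $0<y_1<y_2<\cdots$ that is either finite or unbounded. Algorithm~\ref{alg} gives the protocol for a schedule. The server knows the string of every inactive client, and so can compute that client's hash bits itself. After round $j$ it therefore knows $G_i^{\le t_j}$ for all $i$, and can compute every $\widehat X_i(t_j)$.

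\begin{algorithm}[ht]
\caption{The protocol for a schedule $(y_j)$, with $t_j=\min\{n,\lceil y_j\rceil\}$}\label{alg}
\begin{algorithmic}
\State all clients are active; $j\gets1$;
\State the server sends $(A_i,t_1)$ to each client $i$, who replies with $G_i^{\le t_1}$; \Comment{round $1$}
\While{some client is active, $t_j<n$, and $y_j$ is not the last term}
\State the server sends $(\widehat X_i(t_j),t_{j+1})$ to each active client $i$; \Comment{round $j+1$}
\ForAll{active clients $i$, in parallel}
\If{$\widehat X_i(t_j)=X_i$}
\State client $i$ replies $1$ and becomes inactive;
\Else
\State client $i$ replies $0$, followed by bits $t_j+1,\dots,t_{j+1}$ of $G_i$;
\EndIf
\EndFor
\State $j\gets j+1$;
\EndWhile
\State \Return the confirmed string of each inactive client, and $\widehat X_i(t_j)$ for each active client $i$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cost}
For a fixed schedule, with sums over all indices $j$ other than the last, Algorithm~\ref{alg} satisfies
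\[
\E C\le k(y_1+2)+\sum_ju(y_j)(y_{j+1}-y_j+2),
\]
and the server sends $O(n)\cdot\big(k+\sum_ju(y_j)\big)$ bits in expectation. Moreover $\Pr[R>j+1]\le u(y_j)$. The error is zero for an unbounded schedule, and at most $u(y_r)$ for a schedule of length $r$.
\end{lemma}
\begin{proof}
Round $1$ costs the clients at most $k(y_1+1)$ bits, and the leading bits of round $2$ cost at most $k$. A client replies $0$ in round $j+1$ only if $\widehat X_i(t_j)\ne X_i$, so the expected number of such replies is at most $u(y_j)$. Charge to each such reply its $t_{j+1}-t_j\le y_{j+1}-y_j+1$ hash bits, the leading bit of the client's next reply, and the server's next message to this client, which has $O(n)$ bits. The server's first two rounds cost $O(kn)$. Round $j+2$ takes place only if some client replies $0$ in round $j+1$. Finally, the output can be wrong only if the schedule runs out and some $\widehat X_i(t_r)$ is wrong.
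\end{proof}

\subsection{A protocol with constant overhead}

\begin{theorem}[upper bounds of Theorems~\ref{thm:main} and~\ref{thm:single}, restated]
Let $\beta>1$ and $\rho>\varphi(\beta)$ be constants. There is an error-free asymmetric protocol such that, for all $n$, $k$ and $D$, we have $\E C\le\rho H(D)+O(k)$ and the server sends $O(kn)$ bits in expectation. It always halts within $\log_\beta n+O(1)$ rounds, and $\Pr[R>r]=O(k\beta^{-r})$ for all $r$. In particular $\E R\le\log_\beta M+O(1)$.
\end{theorem}
\begin{proof}
Choose $\epsilon>0$ with $(\varphi(\beta)+\epsilon\beta)(1+\epsilon)\le\rho$, and let $U\ge k$ be as in Lemma~\ref{lem:area}. The server draws $\xi$ uniformly from $[0,1)$ and uses the schedule
\[
y_j=\frac{\epsilon U}{k}\,\beta^{j-1+\xi},\qquad j\ge1.
\]
Then $ky_1\le\epsilon\beta U$ and $u(y_j)\le U/y_j\le(k/\epsilon)\beta^{1-j}$, so $\sum_ju(y_j)=O(k)$. As $\xi$ varies, the $y_j$ range over disjoint intervals, and $dy_j=y_j\ln\beta\,d\xi$. Hence
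\[
\E_\xi\sum_ju(y_j)(y_{j+1}-y_j)=(\beta-1)\,\E_\xi\sum_ju(y_j)y_j
\le\frac{\beta-1}{\ln\beta}\int_0^\infty u(y)\,dy\le\varphi(\beta)U.
\]
Lemma~\ref{lem:cost} gives $\E C\le(\varphi(\beta)+\epsilon\beta)U+O(k)\le\rho H(D)+O(k)$. It also gives the bound for the server and the tail bound for $R$. Finally $y_j\ge\epsilon\beta^{j-1}$, so $t_j=n$ for some $j\le\log_\beta n+O(1)$.
\end{proof}

\subsection{An $r$-round protocol}

\begin{theorem}[upper bound of Theorem~\ref{thm:tradeoff}, restated]
For $1\le r\le\log M$ there is an asymmetric protocol with at most $r$ rounds such that, for every $D$, we have $\E C=O\big(\Phi_r(M)(H(D)+k)\big)$ and the server sends $O(kn)$ bits in expectation. Its error is at most $1/3$, and is zero if $k\ge n$.
\end{theorem}
\begin{proof}
Take $U$ from Lemma~\ref{lem:area} with $\epsilon=1$, and let $\Lambda=\ln(3M)$. Suppose first that $r\le\Lambda$, and set $L=\Lambda/r\ge1$ and $a=\min\{r,L\}$. We use a schedule $y_j=(U/k)\e^{z_j}$, $j\in[r]$, with $z_r\ge\Lambda$. If $k\ge n$, then $y_r\ge n$ and there is no error. Otherwise $y_r\ge3U$, and the error is at most $u(y_r)\le1/3$.

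For $r=1$ take $z_1=\Lambda$, which costs $O(MU)$. For $r\ge2$, draw $\xi$ uniformly from $[a/2,a]$ and set
\[
z_j=L-\xi+(j-1)(L+2).
\]
Then $z_1\ge0$, and $z_r=\Lambda+2(r-1)-\xi\ge\Lambda$. We have $ky_1\le U\e^{L-a/2}\le2U\e^L/a$ and $\sum_ju(y_j)\le k\sum_j\e^{-z_j}=O(k)$. The $z_j$ are uniform on disjoint intervals of length $a/2$, so
\[
\E_\xi\sum_{j<r}u(y_j)y_{j+1}=\e^{L+2}\,\E_\xi\sum_{j<r}u(y_j)y_j\le\e^{L+2}\cdot\frac2a\int_0^\infty u(y)\,dy.
\]
By Lemmas~\ref{lem:area} and~\ref{lem:cost}, the server sends $O(kn)$ bits and $\E C=O(U\e^L/a)$. Since $\e^L\le3M^{1/r}$ and $1/a\le1/r+r/\Lambda$, this is $O(U\Phi_r(M))$.

If $\Lambda<r\le\log M$, use the protocol for $\lfloor\Lambda\rfloor$ rounds. It has $L<2$ and costs $O(U)$, while $\Phi_r(M)\ge r/\log M\ge\ln2$.
\end{proof}

\section{Lower bounds}

All three lower bounds come from the following quantity. It will be the cost of getting through $m$ levels, whose probabilities have ratio $\theta$, in $r$ rounds.

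\begin{definition}
For $\theta>1$ and integers $m,r\ge1$, let
\[
\Psi_\theta(m,r)=\min\ \sum_{t=1}^r\ \sum_{J_{t-1}<j\le J_t}\theta^{J_t-j},
\]
where the minimum is over integers $0=J_0\le J_1\le\dots\le J_r=m$.
\end{definition}

\begin{lemma}\label{lem:psi}
We have $\Psi_\theta(m,r)\ge(m-r)\theta$ and $\Psi_\theta(m,r)\ge m\,\varphi(\theta^{m/r})/\varphi(\theta)$. The function $r\mapsto\varphi(\theta^{m/r})$ is convex and decreasing on the positive reals.
\end{lemma}
\begin{proof}
Let $f(z)=(\theta^z-1)/(\theta-1)$ and $\Delta_t=J_t-J_{t-1}$. The $t$-th inner sum is $f(\Delta_t)=1+\theta+\dots+\theta^{\Delta_t-1}\ge(\Delta_t-1)\theta$, which gives the first bound. As $f$ is convex, $\sum_tf(\Delta_t)\ge rf(m/r)=m\varphi(\theta^{m/r})/\varphi(\theta)$. The second derivative of $rf(m/r)$ is $m^2r^{-3}f''(m/r)>0$, and the function decreases because $\varphi$ increases.
\end{proof}

The main theorem of this section is the following.

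\begin{theorem}\label{thm:core}
Let $Q\ge32$ and $2\le m\le Q$ be integers, and let $\theta>1$ satisfy $\theta^{m-1}\le M/Q^8$. Put $K=Q^6k$. There is a distribution $D$ on $\Sigma^k$ with $H(D)+k\le(1+1/Q)mK$ such that every blackboard protocol satisfies
\[
\Pr\Big[\text{the output is }X,\ \ R\le Q,\ \text{ and }\ C<\big(1-\tfrac2Q\big)K\,\Psi_\theta(m,R)\Big]\le2^{-Q}.
\]
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We build $D$ from a code that looks uniform to a class of simple tests (Section~\ref{sec:hard}).
\item We show that levels which have sent few bits can be replaced by uniform strings, and so must send at the same rate per client (Section~\ref{sec:rate}).
\item We add up the resulting costs over the rounds (Section~\ref{sec:proof}).
\end{enumerate}
Section~\ref{sec:proof} also derives the lower bounds of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}. The single client is treated in Section~\ref{sec:single}.

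In proving Theorem~\ref{thm:core} we assume that $n=M\le k$. For larger $n$, pad every string with zeros.

\subsection{The hard distribution}\label{sec:hard}

\begin{definition}
A \emph{test} is a set of the form $\{x\in\Sigma^k:\sum_{i=1}^kf_i(x_i)\in I\}$, where $f_i:\Sigma\to\{0,\dots,n\}\cup\{\infty\}$ and $I\subseteq\{0,\dots,kn\}$.
\end{definition}

\begin{lemma}\label{lem:code}
Let $n\le k$. For every integer $d\ge1$ there is a map $\Gamma:\{0,1\}^d\to\Sigma^k$ such that, for uniform $W\in\{0,1\}^d$ and every test $\mathcal T$,
\[
\Pr[\Gamma(W)\in\mathcal T]\le2\cdot\frac{|\mathcal T|}{|\Sigma|^k}+2^{3k-d}.
\]
\end{lemma}
\begin{proof}
Choose the $2^d$ values of $\Gamma$ independently and uniformly. The number $B$ of values in a given test is binomial with mean $\mu=2^d|\mathcal T|/|\Sigma|^k$. Thus $\E\,\e^B\le\e^{(\e-1)\mu}\le\e^{2\mu}$, and $\Pr[B\ge2\mu+8^k]\le\exp(-8^k)$. There are at most $(n+2)^{k2^n}2^{kn+1}<\exp(8^k)$ tests, so some $\Gamma$ works for all of them.
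\end{proof}

Fix such a map with $d=K+Q^3k$. Let $p_1,\dots,p_m$ be the probabilities with $p_j=p_1\theta^{1-j}$ and sum $1$. Since $p_1\ge1/m$,
\begin{equation}\label{eq:pm}
p_m\ge\frac{Q^8}{mn}\ge\frac{Q^7}{n}.
\end{equation}
To sample from $D$, make the following independent choices.
\begin{itemize}
\item Each client $i$ gets a \emph{level} $\lambda_i\in[m]$, equal to $j$ with probability $p_j$.
\item Each level $j$ gets a codeword $Y^j=\Gamma(W_j)$, with $W_j$ uniform.
\end{itemize}
Client $i$ receives only $X_i=Y^{\lambda_i}_i$, the $i$-th symbol of the codeword of its level. As $X$ is a function of the levels and the $W_j$,
\[
H(D)+k\le md+k(\log m+1)\le m(K+Q^3k+k)\le(1+1/Q)mK.
\]

For $1\le j\le m+1$, let $\Pr_j$ refer to the same experiment with $Y^j,\dots,Y^m$ replaced by independent uniform elements of $\Sigma^k$. The true experiment is $\Pr_{m+1}$.

\subsection{Unopened levels send at the same rate}\label{sec:rate}

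Fix a blackboard protocol. It suffices to prove Theorem~\ref{thm:core} for each value of the coins, so we assume that the protocol is deterministic. We stop it after round $Q$ with an arbitrary output. If it halts earlier, the clients write empty strings until round $Q$.

We may also assume that every message has at most $n$ bits. A client that is about to write $n$ or more bits writes its input instead, and writes empty strings afterwards. The others recognize this from the length of the message, and can compute everything that the client would have written. This does not increase $C$, and changes neither $R$ nor the output.

Let $B_{j,t}$ be the total number of bits written in rounds $1,\dots,t$ by the clients of level $j$. Say that level $j$ is \emph{open} after round $t$ if $B_{j,t}>K$. We define the following \emph{bad events}.
\begin{itemize}
\item For $t\in[Q]$ and $1\le j<j'\le m$, the event $F_{t,j,j'}$ is that none of the levels $j,\dots,m$ is open after round $t-1$, and
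\[
B_{j',t}>K\qquad\text{but}\qquad B_{j,t}<\big(1-\tfrac2Q\big)\theta^{j'-j}K.
\]
\item The event $F_0$ is that the output is $X$ although level $m$ is not open after round $Q$.
\end{itemize}
By~\eqref{eq:count}, for each $a\le kQ$ the number of sequences of $a$ strings of total length at most $K$ is at most
\begin{equation}\label{eq:transcripts}
\binom{K+kQ}{kQ}2^K\le\big(\e(1+Q^5)\big)^{kQ}2^K\le2^{K+Q^2k}.
\end{equation}

\begin{lemma}[replacing one level]\label{lem:hybrid}
Let $F=F_{t,j,j'}$ and $j\le l\le m$, or let $F=F_0$ and $l=m$. Then
\[
\Pr\nolimits_{l+1}[F]\le2\Pr\nolimits_l[F]+2^{-Q^2}.
\]
\end{lemma}
\begin{proof}
The two experiments differ only in the law of $Y^l$. Fix all the levels $\lambda_i$ and all $Y^{l'}$ with $l'\ne l$. This fixes the inputs of the clients outside level $l$, and $F$ becomes a set of values of $Y^l$. We claim that this set is a disjoint union of at most $2^{K+Q^2k}$ tests. The lemma then follows from Lemma~\ref{lem:code}, because
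\[
2^{K+Q^2k}\cdot2^{3k-d}=2^{(Q^2+3-Q^3)k}\le2^{-Q^2}.
\]

Let $F=F_{t,j,j'}$. Partition $F$ according to the sequence $\tau$ of messages written by the clients of level $l$ in rounds $1,\dots,t-1$. On $F$ their total length is at most $K$, so~\eqref{eq:transcripts} bounds the number of parts. Fix $\tau$. Since the other clients' inputs are fixed, $\tau$ determines the whole board through round $t-1$, and also the other clients' messages in round $t$.

For a client $i$ of level $l$ and $x\in\Sigma$, set $f_i(x)=\infty$ if client $i$, with input $x$, would deviate from this board in some round before $t$. Otherwise let $f_i(x)$ be the length of its message in round $t$. For the other clients set $f_i=0$. By induction on the rounds, $Y^l$ produces $\tau$ if and only if $\sum_if_i(Y^l_i)<\infty$. In that case $B_{l,t}$ is the total length of $\tau$ plus this sum. Every other quantity in the definition of $F$ is determined by $\tau$. So the part belonging to $\tau$ is a test.

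For $F=F_0$, let $\tau$ consist of the messages of level $m$ in all $Q$ rounds. Its total length is again at most $K$. Now $\tau$ determines the output, so a nonempty part consists of those $Y^m$ that agree with this output at every client of level $m$. This is a test as well.
\end{proof}

\begin{lemma}[uniform levels]\label{lem:uniform}
We have $\Pr_j[F_{t,j,j'}]\le2^{-Q^2}$ and $\Pr_m[F_0]\le2^{-Q^2}$.
\end{lemma}
\begin{proof}
Work under $\Pr_j$ and let $S=\{i:\lambda_i\ge j\}$. Whatever their levels, the clients in $S$ hold independent uniform strings. Condition on $S$, on the levels outside $S$, and on $X$. The levels in $S$ remain independent, with probabilities proportional to $p_j,\dots,p_m$. The number $\ell_i\le Qn\le Qk$ of bits that client $i$ writes in rounds $1,\dots,t$ is now fixed. For $l\ge j$,
\[
B_{l,t}=\sum_{i\in S}\ell_i\,\mathbf 1_{\lambda_i=l}
\]
is a sum of independent variables in $[0,Qk]$. If $B_{j',t}$ has mean $\mu$, then $B_{j,t}$ has mean $\theta^{j'-j}\mu$.

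Let $\delta=1/Q$, so that $\delta^2K/(Qk)=Q^3$. If $\mu\le(1-\delta)K$, then $B_{j',t}>K$ has probability at most $\e^{-Q^3/6}$. Otherwise $(1-2\delta)\theta^{j'-j}K$ is at most $1-\delta$ times the mean of $B_{j,t}$, and this mean is at least $K/2$. So $B_{j,t}<(1-2\delta)\theta^{j'-j}K$ has probability at most $\e^{-Q^3/4}$. Both bounds are below $2^{-Q^2}$.

Now work under $\Pr_m$. By~\eqref{eq:pm} the expected number of clients of level $m$ is at least $Q^7k/n\ge Q^7$. Except with probability $\e^{-Q^7/8}$ there are at least $Q^7k/(2n)$ of them, and then their inputs comprise at least $2K$ uniform bits. Given the levels and the other inputs, the last paragraph of the previous proof shows that $F_0$ holds for at most $2^{K+Q^2k}$ values of these bits. Hence $\Pr_m[F_0]\le\e^{-Q^7/8}+2^{Q^2k-K}\le2^{-Q^2}$.
\end{proof}

\subsection{Proof of the lower bounds for many clients}\label{sec:proof}

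\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:hybrid}, the quantity $\Pr_l[F]+2^{-Q^2}$ at most doubles when $l$ increases by one in the stated range. With Lemma~\ref{lem:uniform}, each bad event has probability at most $2^{m+1-Q^2}$ in the true experiment. There are at most $Q^3$ bad events, so their union has probability at most $Q^32^{Q+1-Q^2}\le2^{-Q}$.

Consider an outcome in which no bad event occurs and the protocol outputs $X$ after $R\le Q$ rounds. Let $J_t$ be the highest level that is open after round $t$, or $0$ if there is none. Then $0=J_0\le J_1\le\dots\le J_R$, and $J_R=m$ because $F_0$ does not occur. Let $J_{t-1}<j\le J_t$. None of the levels $j,\dots,m$ is open after round $t-1$, and $B_{J_t,t}>K$. Therefore
\[
B_{j,t}\ge\big(1-\tfrac2Q\big)\theta^{J_t-j}K.
\]
This is immediate for $j=J_t$, and holds for $j<J_t$ because $F_{t,j,J_t}$ does not occur. Every level $j$ belongs to exactly one such $t$, so
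\[
C=\sum_{j=1}^mB_{j,R}\ge\big(1-\tfrac2Q\big)K\sum_{t=1}^R\ \sum_{J_{t-1}<j\le J_t}\theta^{J_t-j}\ge\big(1-\tfrac2Q\big)K\,\Psi_\theta(m,R).\qedhere
\]
\end{proof}

Many closely spaced levels give the leading constant.

\begin{theorem}[lower bound of Theorem~\ref{thm:main}, restated]
Fix $\rho>1$ and $\alpha\ge0$, let $\beta=\varphi^{-1}(\rho)$, and let $M\to\infty$. There is a distribution $D$ on $\Sigma^k$ for which every blackboard protocol with $\E C\le\rho H(D)+\alpha k$ satisfies the following.
\begin{enumerate}
\item If its error is $o(1)$, then $\E R\ge(1-o(1))\log_\beta M$.
\item If its error is at most $1/3$, then $R=\Omega(\log M)$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:core} with
\[
Q=m=\lceil\log^3M\rceil,\qquad N=M/Q^8,\qquad\theta=N^{1/m}.
\]
Then $\log N=(1-o(1))\log M$ and $\varphi(\theta)=1+o(1)$. Since $k=o(K)$, we have $\E C\le(\rho+o(1))mK$. Let $\mathcal G$ be the event that the output is $X$, $R\le Q$, and $C\ge(1-2/Q)K\Psi_\theta(m,R)$. By Lemma~\ref{lem:psi},
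\begin{equation}\label{eq:pointwise}
C\ge(1-o(1))\,mK\,\varphi(N^{1/R})\qquad\text{on }\mathcal G.
\end{equation}

For the first part we may assume that $\E R\le\log_\beta M$. Then $\Pr[R>Q]=o(1)$, and Theorem~\ref{thm:core} gives $\Pr[\mathcal G]=1-o(1)$. Let $\bar R=\E[R\mid\mathcal G]\le(1+o(1))\E R$. By~\eqref{eq:pointwise} and Jensen's inequality, $\varphi(N^{1/\bar R})\le\rho+o(1)$. Hence $N^{1/\bar R}\le\beta+o(1)$, that is, $\bar R\ge(1-o(1))\log_\beta M$.

For the second part let $b=\varphi^{-1}(10\rho)$ and $r=\log_bN$, so that $r=\Omega(\log M)$ and $r\le Q$. By~\eqref{eq:pointwise} and Markov's inequality, $\Pr[\mathcal G\text{ and }R\le r]\le\frac1{10}+o(1)$. Thus $\Pr[R\le r]\le\frac13+2^{-Q}+\frac1{10}+o(1)<\frac12$.
\end{proof}

Slightly more levels than rounds give the tradeoff.

\begin{theorem}[lower bound of Theorem~\ref{thm:tradeoff}, restated]
For $1\le r\le\log M$ there is a distribution $D$ on $\Sigma^k$ for which every blackboard protocol with at most $r$ rounds and error at most $1/3$ has $\E C=\Omega\big(\Phi_r(M)(H(D)+k)\big)$.
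\end{theorem}
\begin{proof}
Suppose first that $M^{1/r}>2^{40}$. Set
\[
Q=32r,\quad N=M/Q^8,\quad L=\frac{\ln M}{r},\quad c=\lceil r/L\rceil,\quad m=r+c,\quad\theta=N^{1/(m-1)}.
\]
Since $Q\le32^r$, we have $N^{1/r}\ge2^{-40}M^{1/r}>1$. Also $L>1$, so $2\le m\le2r$ and Theorem~\ref{thm:core} applies. Using $c-1<r/L$ and $(\ln N)/r\le L$,
\[
\ln\theta=\frac{\ln N}{r+c-1}\ge\frac{\ln N}{r}\Big(1-\frac{c-1}{r}\Big)\ge\frac{\ln N}{r}-1.
\]
Hence $\theta\ge2^{-42}M^{1/r}$. By Theorem~\ref{thm:core} and Lemma~\ref{lem:psi}, with probability at least $1/2$ we have $C\ge Kc\theta/2$. On the other hand $H(D)+k\le4rK$. Therefore
\[
\frac{\E C}{H(D)+k}\ge\frac{c\,\theta}{16r}\ge\frac{\theta}{16}\max\Big\{\frac1r,\frac1L\Big\}=\Omega(\Phi_r(M)).
\]

If $M^{1/r}\le2^{40}$, then $\Phi_r(M)=O(1)$, and we take $D$ to be uniform. Let $b=\lfloor3\,\E C\rfloor$. With probability at least $1/3$ the output is $X$ and $C\le b$. By~\eqref{eq:count}, for each value of the coins this happens for at most $2^{kr+2b}$ inputs. Since $r\le\log n$ and $n,k\ge2$, we get $2b\ge k(n-\log n)-\log3=\Omega(kn)$.
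\end{proof}

\subsection{The lower bound for one client}\label{sec:single}

For $k=1$ we return to the asymmetric model. The client must not know $D$, and the server must be unable to describe $D$ to it.

\begin{theorem}[lower bound of Theorem~\ref{thm:single}, restated]
Fix $\rho>1$, $\alpha\ge0$ and $\beta>\varphi^{-1}(\rho)$. There is an $r_0$ such that the following holds for all $n,s\ge2$. Consider an error-free asymmetric protocol for one client in which, for every $D$, we have $\E C\le\rho H(D)+\alpha$ and the server sends at most $s$ bits in expectation. For every integer $r\ge r_0$ with $\beta^r\le n/\log(ns)$, there is a $D$ with $\Pr[R>r]\ge\beta^{-r}$.
\end{theorem}
\begin{proof}
Suppose that $\Pr[R>r]<\beta^{-r}$ for every $D$. Asymptotic notation in this proof is for $r\to\infty$, uniformly in $n$ and $s$. Choose $\gamma\in(1,\beta)$ with $\varphi(\gamma)>\rho$, and set
\[
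m=r^2,\quad\theta=\gamma^{1/r},\quad\sigma=\log(ns),\quad h_j=r^3\sigma\theta^{j-1},\quad d_j=\lceil(1+1/r)h_j\rceil\qquad(j\in[m]).
\]
As before, let $p_j=p_1\theta^{1-j}$ with $\sum_jp_j=1$. The product $K=p_jh_j$ does not depend on $j$, and $mK\ge r^3$. Since $\theta^m=\gamma^r$ and $\beta^r\sigma\le n$,
\begin{equation}\label{eq:ranges}
h_m=o(n)\qquad\text{and}\qquad 1/n\le\beta^{-r}=o(p_m).
\end{equation}

\emph{The distribution.}
For each $j$, let $S_j$ be a list of $2^{d_j}$ strings, with all entries of all lists independent and uniform in $\Sigma$. Given $S=(S_1,\dots,S_m)$, the distribution $D_S$ picks a level $j$ with probability $p_j$ and then a uniform entry of $S_j$. For every $S$,
\[
H(D_S)\le\log m+\sum_jp_jd_j=(1+o(1))mK.
\]
In the following experiments $S$ is random and the server is given $D_S$. Under $\mathbf P_j$, the client's input $X$ is a uniform entry of $S_j$. Under $\mathbf P_*$, it is uniform in $\Sigma$ and independent of $S$. Write $\E_j$ and $\E_*$ for the expectations. The assumption on $C$ gives
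\begin{equation}\label{eq:budget}
\sum_jp_j\,\E_jC\le(\rho+o(1))mK.
\end{equation}

Cut off an execution when it is about to start round $r+1$, or when the server is about to exceed $ns$ bits in total. Let $a_t$ be the number of bits that the client sends in the first $t$ rounds of this truncated execution. Let $V_j=\min\{n,a_t\}$ for the first $t$ with $a_t>h_j$, and let $V_j=0$ if there is no such $t$. Always $C\ge V_j$.

\emph{The law of $V_j$ is almost the same under $\mathbf P_j$ and $\mathbf P_*$.}
Fix the coins. There are at most $(h_j+2)^r2^{h_j}\le2^{h_j+r\sigma}$ sequences of at most $r$ client messages with total length at most $h_j$. Let $T_j$ be the table that gives, for each such sequence, the server's next message in the truncated protocol, or a symbol for stopping. It is a function of $S$, and $V_j$ is a function of $(X,T_j)$. Each entry takes at most $ns+1\le2^{2\sigma}$ bits. The entries $S_j[i]$ of the list are independent, so for $r\ge3$,
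\[
2^{-d_j}\sum_iI(S_j[i];T_j)\le2^{-d_j}H(T_j)\le2^{h_j+(r+2)\sigma-d_j}\le2^{(r+2-r^2)\sigma}\le n^{-4}.
\]
By convexity, the left side bounds the relative entropy of the law of $(X,T_j)$ under $\mathbf P_j$ with respect to its law under $\mathbf P_*$. By Pinsker's inequality these laws are within total variation distance $n^{-2}$. The same is therefore true of the two laws of $V_j$, also after averaging over the coins. As $0\le V_j\le n$,
\begin{equation}\label{eq:transfer}
\E_jC\ge\E_jV_j\ge\E_*V_j-1/n.
\end{equation}

\emph{The last threshold is crossed.}
For every $D_S$, the execution is cut off with probability at most $\beta^{-r}+1/n$. By~\eqref{eq:ranges}, it is cut off with probability $o(1)$ under $\mathbf P_m$. If it is not cut off and $V_m=0$, then the server outputs $X$ after receiving at most $h_m$ bits. Given $S$ and the coins, this is possible for at most $2^{h_m+r\sigma}$ values of $X$. The entries of $S_m$ are distinct except with probability $2^{2d_m-n}=o(1)$. Hence
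\[
\mathbf P_m[V_m=0]\le o(1)+2^{h_m+r\sigma-d_m}=o(1),
\]
and so $\mathbf P_*[V_m>0]=1-o(1)$.

\emph{The cost.}
Consider an execution with $V_m>0$, and let $J_t$ be the number of $j$ with $h_j<a_t$. Then $0=J_0\le\dots\le J_r=m$. If $J_{t-1}<j\le J_t$, then $V_j\ge h_{J_t}$, and so $p_jV_j\ge K\theta^{J_t-j}$. By Lemma~\ref{lem:psi},
\[
\sum_jp_jV_j\ge K\,\Psi_\theta(m,r)\ge mK\,\frac{\varphi(\gamma)}{\varphi(\theta)}=(\varphi(\gamma)-o(1))mK.
\]
Taking expectations under $\mathbf P_*$ and using~\eqref{eq:transfer}, we obtain $\sum_jp_j\E_jC\ge(\varphi(\gamma)-o(1))mK$. Since $\varphi(\gamma)>\rho$, this contradicts~\eqref{eq:budget} for large $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adler}
M.~Adler.
Collecting correlated information from a sensor network.
In \emph{Proc.\ SODA}, pages 479--488, 2005.

\bibitem{ADHP}
M.~Adler, E.~D. Demaine, N.~J.~A. Harvey, and M.~P\u{a}tra\c{s}cu.
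Lower bounds for asymmetric communication channels and distributed source coding.
In \emph{Proc.\ SODA}, pages 251--260, 2006.

\bibitem{AM}
M.~Adler and B.~M. Maggs.
Protocols for asymmetric communication channels.
\emph{Journal of Computer and System Sciences}, 2001.

\bibitem{ANRW}
N.~Alon, N.~Nisan, R.~Raz, and O.~Weinstein.
Welfare maximization with limited interaction.
In \emph{Proc.\ FOCS}, 2015.

\bibitem{AKtB}
A.~Ashikhmin, G.~Kramer, and S.~ten Brink.
Extrinsic information transfer functions: model and erasure channel properties.
\emph{IEEE Transactions on Information Theory}, 2004.

\bibitem{BKLM}
P.~Bose, D.~Krizanc, S.~Langerman, and P.~Morin.
Asymmetric communication protocols via hotlink assignments.
\emph{Theory of Computing Systems}, 36(6):655--661, 2003.

\bibitem{BO}
M.~Braverman and R.~Oshman.
A rounds vs.\ communication tradeoff for multi-party set disjointness.
In \emph{Proc.\ FOCS}, 2017.

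\bibitem{BR}
M.~Braverman and A.~Rao.
Information equals amortized communication.
In \emph{Proc.\ FOCS}, pages 748--757, 2011.

\bibitem{CR}
A.~Chakrabarti and O.~Regev.
An optimal randomized cell probe lower bound for approximate nearest neighbor searching.
\emph{SIAM Journal on Computing}, 2010.

\bibitem{CKNY}
M.~Chrobak, C.~Kenyon, J.~Noga, and N.~E. Young.
Incremental medians via online bidding.
\emph{Algorithmica}, 2008. arXiv:cs/0504103.

\bibitem{Gagie}
T.~Gagie.
Dynamic asymmetric communication.
arXiv:cs/0506025, 2005.

\bibitem{ILL}
R.~Impagliazzo, L.~A. Levin, and M.~Luby.
Pseudo-random generation from one-way functions.
In \emph{Proc.\ STOC}, 1989.

\bibitem{Koz}
A.~Kozachinskiy.
On Slepian--Wolf theorem with interaction.
arXiv:1506.00617, 2015.

\bibitem{LPY}
M.~Liu, X.~Pan, and Y.~Yin.
Randomized approximate nearest neighbor search with limited adaptivity.
In \emph{Proc.\ SPAA}, 2016.

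\bibitem{MNSW}
P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson.
On data structures and asymmetric communication complexity.
\emph{Journal of Computer and System Sciences}, 1998.

\bibitem{SV}
P.~Sen and S.~Venkatesh.
Lower bounds for predecessor searching in the cell probe model.
\emph{Journal of Computer and System Sciences}, 2008.

\bibitem{SW}
D.~Slepian and J.~K. Wolf.
Noiseless coding of correlated information sources.
\emph{IEEE Transactions on Information Theory}, 1973.

\bibitem{TW}
H.~Tyagi and S.~Watanabe.
Universal multiparty data exchange and secret key agreement.
\emph{IEEE Transactions on Information Theory}, 2017.

\bibitem{WAF}
J.~Watkinson, M.~Adler, and F.~Fich.
New protocols for asymmetric communication channels.
In \emph{Proc.\ SIROCCO}, pages 337--350, 2001.

\end{thebibliography}

\end{document}
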